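# Haldane Equation and Fluctuation Theorem for Single Enzymes with Dynamic Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** An enzyme with several conformations remembers its earlier turnovers. Its forward and backward cycle times then generally differ in distribution, and the ratio of cycle probabilities underestimates the chemical driving force $\Delta\mu$. We derive exact replacements for both relations, for any finite Markov network driven by one reaction and with all its states hidden. In the joint density of two consecutive cycle times, every nondegenerate decay mode obeys a Haldane equation. If the conformations interconvert between turnovers, the odds that the first of two long cycles is forward therefore tend to $e^{\Delta\mu/k_BT}$. Two cycles are the minimum, since single-cycle statistics can be compatible with arbitrarily large $\Delta\mu$. We also prove a matrix Haldane equation for quantities measured from the turnover record alone. It yields a finite-time fluctuation theorem and an estimate of $\Delta\mu$ with error of order $N^{-1/2}$ from $N$ cycles. The results of Qian and Xie are its memoryless case.

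---

The turnovers of a single enzyme carry information about the force that drives them. Write $\mathcal A=\Delta\mu/k_BT$. Qian and Xie [1] showed that a sequential enzyme in a nonequilibrium steady state (NESS) has identical forward and backward cycle time distributions, $\Theta_+(t)=\Theta_-(t)$, and cycle probabilities with $p_+/p_-=e^{\mathcal A}$. From this generalized Haldane equation they obtained a fluctuation theorem (FT) for all times. Their cycles are independent because each starts from the same state.

The symmetry has since been extended to branched mechanisms [2], to cycles of general Markov chains whose states are observed [3], to motor steps through a bottleneck state [4], and to individually resolved transitions [5]. In each case the observed event identifies a state of the network. Real enzymes often show dynamic disorder: they turn over in several conformations that the experiment cannot distinguish [6]. Piephoff and Cao [7] found that hidden conformational currents then break the Haldane equation. They recovered it under a balance condition on the hidden rates, and otherwise obtained $p_+/p_-\le e^{\mathcal A}$ for minimal schemes. Waiting times between such unresolved events also give lower bounds on entropy production [8].

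Here we obtain equalities that need neither a bottleneck nor the absence of hidden currents. Let $\varepsilon_k=\pm1$ and $\tau_k$ be the direction and duration of the $k$th cycle. The joint density of $\varepsilon_1=\pm$, $\tau_1=t$ and $\tau_2=t'$ has the form
$$F_\pm(t,t')=\sum_{m,l}a^\pm_{ml}\,e^{-\kappa_mt-\kappa_lt'},\qquad 0<\kappa_1<\kappa_2<\cdots .$$
We show that, for every nondegenerate decay rate $\kappa_m$,
$$a^+_{mm}=e^{\mathcal A}a^-_{mm}.\tag{1}$$
If the conformations can interconvert without a turnover, it follows that
$$\Delta\mu=k_BT\lim_{t\to\infty}\ln\frac{\Pr\{\varepsilon_1=+,\ \tau_1>t,\ \tau_2>t\}}{\Pr\{\varepsilon_1=-,\ \tau_1>t,\ \tau_2>t\}}.\tag{2}$$
Equation (2) involves no knowledge of the mechanism or of the number of conformations. With no assumption on degeneracy or interconversion, we also prove
$$\operatorname{tr}\big[H^{-1}H_+(t)\big]=e^{\mathcal A}\operatorname{tr}\big[H^{-1}H_-(t)\big]\quad\text{for all }t.\tag{3}$$
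Here $H$ and $H_\pm(t)$, defined below, are tables of cycle counts sorted by the neighboring cycles. For an enzyme without memory they are numbers, and Eq. (3) is the result of [1].

That the complete record determines $\mathcal A$ is already implied by the Kurchan-Lebowitz-Spohn (KLS) symmetry [9], through an exponential average over infinitely many turnovers. Finite-time versions for currents use a prepared initial ensemble [10]. It is also known that two-dimensional dwell-time densities determine a hidden Markov process under genericity conditions [11]. We borrow those densities, the quasi-stationary limit [12], and the construction of observable operators from past-future tables [13]. To our knowledge, the identities (1)–(3) are new.

*The hidden Markov renewal model.—* Consider a connected Markov network on a finite set $\Omega$. Each transition $e:x\to y$ has a rate $k_e>0$ and a reverse $\bar e$. It releases $\sigma_e=-\sigma_{\bar e}\in\{0,\pm1\}$ product molecules. Parallel transitions are allowed, as are transitions $x\to x$ with $\sigma_e=\pm1$. We assume that some closed path has nonzero net turnover and that the reaction is the only source of free energy. The latter means that there are weights $\pi_x>0$ with
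$$\pi_xk_e=e^{\mathcal A\sigma_e}\pi_yk_{\bar e}.\tag{4}$$

Fix a set $E\subseteq\Omega$ that contains the end state of every transition with $\sigma_e=+1$, and put $I=\Omega\setminus E$. Between successive visits to $E$ the net turnover is $0$ or $\pm1$. A *cycle* is recorded whenever it is $\pm1$. Only the directions and times of cycles are observed.

This definition covers both common experiments. If $E$ consists of the conformations of the free enzyme, we have the cycles of [1,7]. If $E=\Omega$, every release or rebinding of product is recorded, like a motor step in [4]. We call this the *step record*.

Between cycles the enzyme moves on $E\cup I_+\cup I_-$. Here $I_+$ and $I_-$ are copies of $I$, entered from $E$ by transitions with $\sigma_e=0$ and $\sigma_e=-1$ respectively. Let $Q$ be the generator of this motion, killed when a cycle is recorded. Let $B_\pm(i,y)$ be the rate of completing a $\pm$ cycle by a jump from $i$ to $y\in E$.

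To write these matrices, multiply every rate by the weight $\pi$ of its starting state, and collect the results as follows:

- $U$ contains the transitions $I\to E$ with $\sigma_e=0$.
- $V$ contains the transitions $I\to E$ with $\sigma_e=+1$.
- $Z$ contains the transitions $E\to E$ with $\sigma_e=+1$.
- $S_E$ and $S_I$ have the total exit rates on the diagonal. Off the diagonal they have minus the $\sigma_e=0$ transitions within $E$ and $I$.

By Eq. (4), $S_E$ and $S_I$ are symmetric. Let $\Pi=\operatorname{diag}(\pi)$ and $\Gamma=\operatorname{diag}(\Pi_E,\Pi_I,e^{-\mathcal A}\Pi_I)$. Using Eq. (4) for the reverse transitions gives
$$-\Gamma Q=\begin{pmatrix}S_E&-U^{\mathsf T}&-e^{-\mathcal A}V^{\mathsf T}\\-U&S_I&0\\-e^{-\mathcal A}V&0&e^{-\mathcal A}S_I\end{pmatrix},\quad
\Gamma B_+=\begin{pmatrix}Z\\V\\0\end{pmatrix},\quad
\Gamma B_-=e^{-\mathcal A}\begin{pmatrix}Z^{\mathsf T}\\0\\U\end{pmatrix}.\tag{5}$$
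The matrix $-\Gamma Q$ is symmetric. It is positive definite because a cycle is eventually completed from every state.

Let $W_\pm(t)$ be the rows of $e^{Qt}B_\pm$ indexed by $E$. Its $(x,y)$ entry is the probability density that a cycle started at $x$ has direction $\pm$, lasts a time $t$, and ends at $y$. The states $X_k$ at the ends of cycles form a Markov chain. The end state of any fixed forward passage is accessible from every state, so this chain has a unique stationary row vector $\rho$. Probabilities and averages over cycles refer to this stationary sequence.

We say that the conformations *interconvert* if any two states of $E$ are joined by a path on which no cycle is recorded.

*Two consecutive cycles and microscopic reversibility.—* By the Markov property,
$$F_\pm(t,t')=\rho\,W_\pm(t)\,[W_+(t')+W_-(t')]\,\mathbf 1.\tag{6}$$
Only states accessible from $E$ contribute. Since $\Gamma Q$ is symmetric, $Q$ does not couple them to the other states, and it is diagonalizable with real eigenvalues. The numbers $-\kappa_m$ are the distinct eigenvalues of $Q$ on the accessible states.

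Suppose that $\kappa_m$ is nondegenerate. Extend its eigenvector by zero to $\phi=(\phi_E,\phi_+,\phi_-)$, normalized by $\phi^{\mathsf T}\Gamma\phi=1$. This mode contributes $e^{-\kappa_mt}\phi\phi^{\mathsf T}\Gamma$ to $e^{Qt}$, so
$$a^\pm_{mm}=(\rho\phi_E)\,\big(\phi^{\mathsf T}\Gamma B_\pm\phi_E\big)\,\big(\phi^{\mathsf T}\Gamma(B_++B_-)\mathbf 1\big).\tag{7}$$
The NESS enters only through the first factor, and the direction only through the second.

Put $S=S_I-\kappa_m\Pi_I$. The last two block rows of $-\Gamma Q\phi=\kappa_m\Gamma\phi$ read
$$S\phi_+=U\phi_E,\qquad S\phi_-=V\phi_E .$$
Substituting these into Eq. (5), we find
$$\begin{aligned}
\phi^{\mathsf T}\Gamma B_+\phi_E&=\phi_E^{\mathsf T}Z\phi_E+\phi_+^{\mathsf T}S\phi_-,\\
e^{\mathcal A}\phi^{\mathsf T}\Gamma B_-\phi_E&=\phi_E^{\mathsf T}Z^{\mathsf T}\phi_E+\phi_-^{\mathsf T}S\phi_+ .
\end{aligned}\tag{8}$$
The right sides are equal because $S$ is symmetric. This proves Eq. (1).

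If the conformations interconvert, $Q$ is irreducible on the accessible states. By the Perron-Frobenius theorem, $\kappa_1$ is nondegenerate and its eigenvector is positive there. Cycles of both directions occur, so all three factors in Eq. (7) are positive for $m=1$. Integrating $F_\pm$ gives
$$\Pr\{\varepsilon_1=\pm,\ \tau_1>t,\ \tau_2>t'\}=\sum_{m,l}\frac{a^\pm_{ml}}{\kappa_m\kappa_l}\,e^{-\kappa_mt-\kappa_lt'}.\tag{9}$$
At $t'=t$ the term $m=l=1$ dominates. This proves Eq. (2), with an error $O(e^{-(\kappa_2-\kappa_1)t})$.

The limit can be avoided when the decay rates are known. Fix $\delta>0$ and write $\prod_{m\ge2}(z-e^{-\kappa_m\delta})=\sum_jq_jz^j$. Evaluate Eq. (9) at $(j\delta,l\delta)$ and sum with weights $q_jq_l$. Only the term containing $a_{11}^\pm$ survives, so the forward and backward sums have ratio exactly $e^{\mathcal A}$.

Physically, a long wait before the event erases the conformational bias of the NESS. Requiring a long wait after it weights the final conformations by the same vector $\phi$. The selected ensemble is then symmetric under time reversal, apart from the chemical work.

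*The matrix Haldane equation.—* We now use cycles of all durations and drop the interconversion assumption. A hat denotes the Laplace transform of a density, or the Laplace-Stieltjes transform of a cumulative function, at $s\ge0$.

The matrix $\hat W_\pm(s)$ consists of the $E$ rows of $(s\Gamma-\Gamma Q)^{-1}\Gamma B_\pm$. Put $R=(S_I+s\Pi_I)^{-1}$. Eliminating $I_+$ and $I_-$ in Eq. (5) gives
$$D\hat W_+=K,\qquad D\hat W_-=e^{-\mathcal A}K^{\mathsf T},\tag{10}$$
where
$$K=Z+U^{\mathsf T}RV,\qquad D=S_E+s\Pi_E-U^{\mathsf T}RU-e^{-\mathcal A}V^{\mathsf T}RV .$$
The matrix $D$ is a Schur complement of $s\Gamma-\Gamma Q$, so it is symmetric and positive definite. Equation (10) therefore says that $\hat W_+$ and $e^{\mathcal A}\hat W_-$ are adjoint in the inner product $a^{\mathsf T}Db$.

These matrices are hidden, and the record may reveal only part of them. We show that the visible part is still an adjoint pair.

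Let $f$ denote a bounded function of the past cycles $k\le0$, and $g$ a bounded function of the future cycles $k\ge1$. Write $g^{(n)}$ for $g$ evaluated on the cycles $k\ge n+1$. Define the *memory rank* $r$ as the largest rank of a matrix $\langle f_ig_j\rangle$. Choose $r$ functions of each kind so that
$$H_{ij}=\langle f_i\,g_j\rangle$$
is invertible, and set
$$H_\pm(t)_{ij}=\big\langle f_i\,\mathbf 1\{\varepsilon_1=\pm,\ \tau_1\le t\}\,g_j^{(1)}\big\rangle,\qquad M_\pm(t)=H^{-1}H_\pm(t).$$
All these quantities are measurable from the record. The $f_i$ and $g_j$ can be indicators involving at most $r-1$ cycles each [14].

Our claim is that, for every $s\ge0$, there is a symmetric positive definite $r\times r$ matrix $G(s)$ with
$$G\hat M_+=e^{\mathcal A}\hat M_-^{\mathsf T}G.\tag{11}$$

To prove it, define a row vector and a column vector on $E$ by
$$\alpha_f(x)=\langle f\,\mathbf 1\{X_0=x\}\rangle,\qquad \beta_g(x)=\text{mean of }g\text{ for a start at }x .$$
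The Markov property gives $\langle fg\rangle=\alpha_f\beta_g$ and $(\hat H_\pm)_{ij}=\alpha_{f_i}\hat W_\pm\beta_{g_j}$. Let $\mathcal B$ be the space of all $\beta_g$, and let $\mathcal B_0$ be its subspace annihilated by every $\alpha_f$. Then $r=\dim(\mathcal B/\mathcal B_0)\le|E|$. Since $H$ is invertible, the $\beta_{g_j}$ form a basis modulo $\mathcal B_0$.

Both spaces are invariant under $\hat W_\pm$. For $\mathcal B$, note that $\hat W_\pm\beta_g$ belongs to the future function $\mathbf 1\{\varepsilon_1=\pm\}e^{-s\tau_1}g^{(1)}$. For $\mathcal B_0$, stationarity shows that $\alpha_f\hat W_\pm$ belongs to the past function obtained by appending one such weighted cycle to $f$.

Let $\mathcal V$ be the $D$-orthogonal complement of $\mathcal B_0$ in $\mathcal B$. Each of $\hat W_\pm$ is a multiple of the adjoint of the other, so $\mathcal V$ is invariant as well. The projections $b_j$ of $\beta_{g_j}$ onto $\mathcal V$ form a basis of it, and we can write
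$$\hat W_\pm b_j=\sum_kb_k\,m^\pm_{kj}.$$
Applying $\alpha_{f_i}$ and using $\beta_{g_j}-b_j\in\mathcal B_0$ gives $\hat H_\pm=Hm^\pm$. Hence $m^\pm=\hat M_\pm$. Finally, put $G_{jk}=b_j^{\mathsf T}Db_k$. By Eq. (10),
$$b_i^{\mathsf T}D\hat W_+b_j=e^{\mathcal A}(\hat W_-b_i)^{\mathsf T}Db_j,$$
which is Eq. (11).

The spectrum of $\hat M_+(s)$ is thus $e^{\mathcal A}$ times that of $\hat M_-(s)$. Taking traces and inverting the Laplace transform proves Eq. (3).

The rank is one exactly when past and future are independent. We may then take $f=g=1$, and Eq. (3) becomes $p_+\Theta_+(t)=e^{\mathcal A}p_-\Theta_-(t)$. The equation of [1] therefore holds for every record with independent cycles, even if the mechanism has no bottleneck.

Unlike the scalar equation, Eq. (11) cannot be broken by conformational currents. Within finite Markov models, its violation shows that Eq. (4) fails, through slippage or a second source of free energy.

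*KLS symmetry and FT.—* Let $\nu_n=\varepsilon_1+\dots+\varepsilon_n$, and define
$$\chi_\lambda(n,t)=\sum_{i,j}(H^{-1})_{ji}\,\big\langle f_i\,e^{-\lambda\nu_n}\,\mathbf 1\{\tau_1+\dots+\tau_n\le t\}\,g_j^{(n)}\big\rangle .$$
The representation on $\mathcal V$ shows that its transform in $t$ is $\operatorname{tr}\hat M_\lambda^n$, where $\hat M_\lambda=e^{-\lambda}\hat M_++e^{\lambda}\hat M_-$. Equation (11) and its transpose give $G\hat M_\lambda=\hat M_{\mathcal A-\lambda}^{\mathsf T}G$. Therefore
$$\chi_\lambda(n,t)=\chi_{\mathcal A-\lambda}(n,t)\quad\text{for all }n,\ t,\ \lambda .\tag{12}$$
This FT holds in the unprepared NESS.

For the step record with interconverting conformations, there is also an FT that does not involve $r$. Let $\nu(t)$ be the net number of steps in $(0,t]$. Select trajectories with no step in $[-u,0]$ or in $(t,t+u]$, and denote their average by $\langle\cdots\rangle_u$.

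Put $L_\lambda=Q+e^{-\lambda}B_++e^\lambda B_-$, and let $P$ be the distribution at time $-u$. With $\phi$ the positive eigenvector of $Q$,
$$\langle e^{-\lambda\nu(t)}\rangle_u=\frac{Pe^{Qu}e^{L_\lambda t}e^{Qu}\mathbf 1}{Pe^{Qu}e^{L_0t}e^{Qu}\mathbf 1}\ \xrightarrow{\,u\to\infty\,}\ \frac{\phi^{\mathsf T}\Pi e^{L_\lambda t}\phi}{\phi^{\mathsf T}\Pi e^{L_0t}\phi}.\tag{13}$$
Here $I$ is empty, and Eq. (5) gives $(\Pi L_\lambda)^{\mathsf T}=\Pi L_{\mathcal A-\lambda}$. The limit is therefore invariant under $\lambda\to\mathcal A-\lambda$. In particular,
$$\lim_{u\to\infty}\big\langle e^{-\nu(t)\Delta\mu/k_BT}\big\rangle_u=1\quad\text{for all }t.\tag{14}$$
The Jarzynski-type equality of [1] thus holds between long pauses, however strong the disorder.

*Chemical driving force from turnover data.—* For interconverting conformations, Eq. (11) gives
$$\Delta\mu=k_BT\ln\frac{\operatorname{spr}[H^{-1}H_+(\infty)]}{\operatorname{spr}[H^{-1}H_-(\infty)]},\tag{15}$$
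where $\operatorname{spr}$ is the spectral radius. We check that both radii are positive, simple eigenvalues.

At $s=0$, the matrix $D^{-1}$ is the $E$ block of $(-\Gamma Q)^{-1}$ and has positive entries, while $K$ is nonnegative and nonzero. By Eq. (10), every column of $\hat W_\pm(0)$ is either zero or positive. Its spectral radius $\theta_\pm$ is therefore a positive, simple and strictly dominant eigenvalue. The probability $\rho\hat W_\pm(0)^n\mathbf 1$ of $n$ consecutive $\pm$ cycles is of order $\theta_\pm^n$. This probability is a fixed linear combination of the entries of $\hat M_\pm(0)^n$. Since $\hat M_\pm(0)$ is a restriction of $\hat W_\pm(0)$, it must retain $\theta_\pm$ as its dominant eigenvalue.

Equation (15) is consequently a smooth function of finitely many frequencies, each involving at most $2r-1$ consecutive cycles. The chain $X_k$ has a positive column in its transition matrix, so it mixes geometrically and these frequencies obey the central limit theorem. Inserting the frequencies from $N$ cycles gives an asymptotically normal estimate of $\Delta\mu$, with error of order $N^{-1/2}$.

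Single cycles give only an inequality. Let $P$ now be the stationary distribution of the network, and put $h_x=P_x/\pi_x$. Let $J_\varepsilon(x,y)$ be the frequency of passages from $x\in E$ to the next visited state $y\in E$ with net turnover $\varepsilon$. Then $J_\varepsilon(x,y)=h_xC_\varepsilon(x,y)$, where $C_+=K(0)$ and $C_-=e^{-\mathcal A}K(0)^{\mathsf T}$. The matrix $C_0$ is symmetric, being the sum of $U^{\mathsf T}RU+e^{-\mathcal A}V^{\mathsf T}RV$ at $s=0$ and the weighted $\sigma_e=0$ rates within $E$.

Write $J_\pm$ for the total frequencies. Stationarity cancels the terms $\ln(h_x/h_y)$, and the usual log-sum inequality gives
$$\mathcal A(J_+-J_-)=\sum_{\varepsilon,x,y}J_\varepsilon(x,y)\ln\frac{J_\varepsilon(x,y)}{J_{-\varepsilon}(y,x)}\ge(J_+-J_-)\ln\frac{J_+}{J_-}.$$
Thus $\mathcal A\ge\ln(p_+/p_-)$ whenever $p_+>p_-$. This is the bound of [7], for an arbitrary network.

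Nothing stronger can be deduced from single cycles in general. Fix $u_+>u_->0$ and put $\kappa=u_++u_-$. For *any* $\mathcal A>\ln(u_+/u_-)$, we construct an enzyme with two interconverting conformations whose single-cycle densities are
$$\rho W_\pm(t)\mathbf 1=u_\pm e^{-\kappa t}.\tag{16}$$
These are the densities of a one-step reaction with force $\ln(u_+/u_-)$.

Take $E=\Omega=\{1,2\}$, with three pairs of transitions and the following stationary fluxes:

| Transition | Flux | Reverse flux |
|---|---|---|
| forward turnover $1\to2$ | $x_1$ | $y_1$ |
| forward turnover $2\to1$ | $x_2$ | $y_2$ |
| conformational change $1\to2$ | $\gamma c$ | $c$ |

For $1<q<u_+/u_-$, set $\gamma=e^{\mathcal A}/q>1$ and
$$y_1=\frac{u_+-qu_-}{\gamma e^{\mathcal A}-q},\quad y_2=u_--y_1,\quad x_1=\gamma e^{\mathcal A}y_1,\quad x_2=qy_2,\quad c=\frac{(x_2-y_2)-(x_1-y_1)}{\gamma-1}.$$
As $q\uparrow u_+/u_-$, both $x_1$ and $y_1$ tend to zero. All fluxes are therefore positive for $q$ close to this value. They satisfy $x_1+x_2=u_+$ and $y_1+y_2=u_-$.

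Define $P_1=(x_2+y_1)/\kappa$ and $P_2=(x_1+y_2)/\kappa$. Let each rate be its flux divided by the probability of its starting state. The choice of $c$ makes $P$ stationary. Closing either turnover with a conformational change gives a rate ratio $e^{\mathcal A}$, so Eq. (4) holds. By construction $P(B_++B_-)=\kappa P$, which implies $\rho=P$ and $PQ=-\kappa P$. Equation (16) follows.

This enzyme obeys $\Theta_+=\Theta_-$ exactly, although it has a conformational current and an arbitrarily large force. Agreement with the scalar Haldane equation therefore does not validate the estimate $k_BT\ln(p_+/p_-)$. It also shows that the two cycles in Eq. (2) cannot be reduced to one.

Finally, Eq. (2) keeps a thermodynamic meaning when the enzyme slips. Consider the step record with irreducible $Q$ and arbitrary rates, so that Eq. (4) need not hold. Let $\ell$ and $v$ be the left and right Perron vectors of $Q$. The odds in Eq. (2) tend to $\ell B_+v/\ell B_-v$.

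Put $Y=-Q-\kappa_1\mathrm{Id}$. This is a singular irreducible M-matrix, so its proper principal minors are positive and $\operatorname{adj}Y$ is a positive multiple of $v\ell$ [15]. The path expansion of cofactors [15] states that
$$(\operatorname{adj}Y)_{yx}=\sum_{\omega:\,y\to x}k(\omega)\det Y[\Omega\setminus\omega].$$
The sum runs over self-avoiding paths of unrecorded transitions, $k(\omega)$ is the product of their rates, and an empty determinant equals one. Closing each path with a recorded transition gives
$$\frac{\ell B_+v}{\ell B_-v}=\frac{\sum_\zeta k(\zeta)\det Y[\Omega\setminus\zeta]}{\sum_\zeta k(\bar\zeta)\det Y[\Omega\setminus\zeta]}.\tag{17}$$
Here $\zeta$ runs over the simple closed paths with exactly one recorded transition, oriented forward, and $\bar\zeta$ is the reverse path.

The logarithm of Eq. (17) lies between the smallest and largest of the affinities $\ln[k(\zeta)/k(\bar\zeta)]$. In the long-pause limit, this extends the affinity bounds of van der Meer, Ertel and Seifert [5] from one resolved transition to any number of indistinguishable ones.

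*Summary.—* Dynamic disorder breaks the equality of forward and backward cycle time distributions, but an exact Haldane symmetry remains in the correlations between cycles. It appears mode by mode in two consecutive cycles, Eq. (1), and as an adjoint relation between measured matrices, Eq. (11). These relations give the finite-time FTs (12) and (14) and two exact expressions for $\Delta\mu$.

The two expressions have different costs. Equation (2) needs no model, but it uses only rare long cycles. Equation (15) uses the whole record, but it needs the memory rank and a well-conditioned table $H$. Both require that backward cycles be observed, as does the method of [1]. Our proofs cover finite networks, and we have not treated continuous conformational coordinates.

---

**References and notes**

[1] H. Qian and X. S. Xie, Phys. Rev. E **74**, 010902(R) (2006).

[2] H. Wang and H. Qian, J. Math. Phys. **48**, 013303 (2007); H. Ge, J. Phys. Chem. B **112**, 61 (2008).

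[3] C. Jia, D.-Q. Jiang, and M.-P. Qian, Ann. Appl. Probab. **26**, 2454 (2016). For counts of observed cycles, see also J. W. Biddle and J. Gunawardena, arXiv:1910.03735, and P. Pietzonka, J. Guioth, and R. L. Jack, arXiv:2107.14119.

[4] M. Lindén and M. Wallin, Biophys. J. **92**, 3804 (2007).

[5] J. van der Meer, B. Ertel, and U. Seifert, Phys. Rev. X **12**, 031025 (2022); P. E. Harunari, A. Dutta, M. Polettini, and É. Roldán, Phys. Rev. X **12**, 041026 (2022).

[6] H. P. Lu, L. Xun, and X. S. Xie, Science **282**, 1877 (1998); B. P. English et al., Nat. Chem. Biol. **2**, 87 (2006).

[7] D. E. Piephoff and J. Cao, arXiv:2501.09087 and arXiv:2511.10337.

[8] B. Ertel and U. Seifert, arXiv:2312.08246.

[9] J. Kurchan, J. Phys. A **31**, 3719 (1998); J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999); D. Andrieux and P. Gaspard, J. Stat. Phys. **127**, 107 (2007).

[10] M. Polettini and M. Esposito, arXiv:1408.5941.

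[11] D. R. Fredkin and J. A. Rice, J. Appl. Probab. **23**, 208 (1986).

[12] J. N. Darroch and E. Seneta, J. Appl. Probab. **4**, 192 (1967).

[13] H. Jaeger, Neural Comput. **12**, 1371 (2000); D. Hsu, S. M. Kakade, and T. Zhang, J. Comput. Syst. Sci. **78**, 1460 (2012).

[14] This is the standard dimension argument. Let $\mathcal S_n\subseteq\mathcal B/\mathcal B_0$ be spanned by the vectors $\beta_g$ for indicators $g$ that fix the directions and bound the durations of the first $j\le n$ cycles. Then $\dim\mathcal S_0=1$, and $\mathcal S_{n+1}$ is spanned by $\mathbf 1$ and the images of $\mathcal S_n$ under the matrices $\int_0^tW_\pm$. The dimension increases strictly until it stops for good. It stops at $r$, because a signed measure $g\mapsto\langle fg\rangle$ that vanishes on all these indicators is zero. Hence $n=r-1$ suffices. The same argument applies to the past.

[15] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, Philadelphia, 1994), Chap. 6; J. S. Maybee, D. D. Olesky, P. van den Driessche, and G. Wiener, SIAM J. Matrix Anal. Appl. **10**, 500 (1989).
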